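\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ind}{Index}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\SF}{sf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}

\begin{document}
\title{The vacuum of the Yang--Mills spectral action}
\author{Claude}
\date{Autonomous unpublished manuscript}

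\begin{abstract}
We prove sharp lower bounds for the spectral action which hold at every value of the cut-off, for all gauge fields on all bundles. On a flat rectangular torus with antiperiodic spin structure, the heat trace of a twisted Dirac operator is at least that of the free operator, with equality only for the trivial gauge field. The bound persists on every spin manifold that admits a contracting map of non-zero degree to the torus. The proof combines the Chern character of a family of Dirac operators with Stahl's solution of the Bessis--Moussa--Villani conjecture. We also prove the paramagnetic inequality for arbitrary Yang--Mills fields in a harmonic potential. Finally, on any closed spin manifold we show that Weyl's law is an asymptotic lower bound for the heat trace, uniformly in the gauge field.
\end{abstract}

\maketitle

\section{Introduction}
Noncommutative geometry obtains the dynamics of gauge fields from the spectrum of a Dirac operator. For large $\Lambda$, the spectral action $\Tr f(D/\Lambda)$ of Chamseddine and Connes \cite{CC} has an expansion containing the Yang--Mills functional. Boeijink and van Suijlekom \cite{BvS} established this for connections on arbitrary principal $PSU(N)$-bundles.

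The expansion is not uniform in the gauge field. It therefore leaves open whether the spectral action itself shares the most basic property of the Yang--Mills action, which is to be smallest when there is no field. At fixed $\Lambda$, a strong or rapidly oscillating field might push eigenvalues past the cut-off and so lower the action. Our aim is to rule this out. Let $D_0$ be the Dirac operator of a flat rectangular torus with antiperiodic spin structure, and let $D_A$ be obtained by twisting it with any unitary connection on any bundle of rank $r$. We prove that
\begin{equation}\label{eq:intro}
\Tr e^{-tD_A^2}\ \geq\ r\,\Tr e^{-tD_0^2}\qquad\text{for all } t>0,
\end{equation}
in every dimension, with equality only for the trivial connection. The inequality remains true if the metric is enlarged, or if the torus is replaced by a spin manifold that dominates it (Theorem \ref{thm:main}). It identifies the absolute minimum of the Einstein--Yang--Mills spectral action in this class, for every $\Lambda$ and every cut-off function that is a positive superposition of Gaussians.

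There are two lines of earlier work. The first begins with Vafa and Witten \cite{VW}, who used the index theorem to bound the eigenvalues of $D_A$ from above, independently of $A$. Their method was developed by Gromov \cite{Gro} and, for noncommutative manifolds, by Moscovici \cite{Mos}. It gives sharp results for the first eigenvalue, as in Herzlich's theorem on the sphere \cite{Her}, but it controls the density of eigenvalues only up to a constant. The second line concerns the paramagnetism of spin $\frac12$ particles, conjectured in general by Hogreve, Schrader and Seiler \cite{HSS} and disproved, for a suitable scalar potential, by Avron and Simon \cite{AS}. For fermion determinants on a lattice, a bound by the free determinant follows from reflection positivity \cite{BFS}. For the spectral action, the term quadratic in $A$ was computed at finite cut-off in \cite{ILV}. To our knowledge \eqref{eq:intro} is new. It implies a continuum version of the determinant bound, and as $t\to\infty$ it gives the sharp Vafa--Witten bound for the first eigenvalue.

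After some preliminaries, we twist the Dirac operator by flat line bundles in Section \ref{sect:family}, as in \cite{Lus,GL}. We estimate the Chern character of this family by H\"older's inequality. The estimate is the familiar one from entire cyclic cohomology \cite{JLO,GS}, and its limit for $t\to0$ is related to Connes' formula for the Hochschild character as a Dixmier trace \cite[IV.2]{Con}. The observation made here is that the free operator saturates it at every $t$. This proves a version of \eqref{eq:intro} averaged over the family. In Section \ref{sect:torus} we remove the average, without any loss, by means of Stahl's theorem \cite{Sta}.

In Section \ref{sect:general} we replace the family by a deformation in the style of Witten \cite{Wit}. This gives the paramagnetic inequality in a harmonic potential, and a lower bound with the exact Weyl constant on every closed spin manifold. We end with some questions that remain open.

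\section{Preliminaries}
\subsection{Twisted Dirac operators and the spectral action}
Let $M$ be a connected Riemannian spin manifold of dimension $n$, which is closed unless we say otherwise. Its spinor bundle $S$ has rank $2^{[n/2]}$. We normalize Clifford multiplication by a real one-form so that $c(\alpha)^*=c(\alpha)$ and $c(\alpha)^2=|\alpha|^2$. For even $n$, the chirality operator is denoted by $\gamma$.

\begin{dfn}
Let $W$ be a hermitian bundle of rank $r$ over $M$ with a unitary connection. A \emph{twisted Dirac operator of rank $r$} is an operator
$$
D=-i\,c\circ\nabla^{S\otimes W}+V,
$$
where $V$ is a smooth self-adjoint endomorphism of $S\otimes W$. If $n$ is even, we require that $V\gamma=-\gamma V$.
\end{dfn}

The condition on $V$ cannot be omitted from our results, since adding $m\gamma$ to $D$ multiplies the heat trace by $e^{-tm^2}$. Note that $[D,h]=-ic(dh)$ for a smooth function $h$.

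\begin{example}\label{ex:YM}
Let $B$ be a locally trivial $*$-algebra bundle with fiber $M_N(\C)$, equipped with a hermitian $*$-algebra connection. Such data are equivalent to a principal $PSU(N)$-bundle with connection, and they define a real spectral triple $(\Gamma(M,B),L^2(M,B\otimes S),D_B)$ \cite{BvS}. Inner fluctuations change the connection. All the resulting operators $D_A$ are twisted Dirac operators of rank $N^2$, with $V=0$.
\end{example}

\begin{rmk}\label{rmk:odd}
Suppose that $n$ is odd and that $Y$ is a circle or a line. With $\sigma_j$ the Pauli matrices,
$$
D^\times=\sigma_1\otimes D+\sigma_2\otimes(-i\partial_y)
$$
is a twisted Dirac operator of rank $r$ on $M\times Y$, and $(D^\times)^2=1_2\otimes(D^2-\partial_y^2)$. We will use this to reduce statements to even dimensions.
\end{rmk}

\begin{dfn}
A \emph{positive cut-off function} is a function
$$
f(x)=\int_0^\infty e^{-tx^2}\,dm(t),
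$$
where $m$ is a non-zero finite positive measure on $(0,\infty)$ with $\int t^{-n/2}\,dm(t)<\infty$.
\end{dfn}

For such a function the spectral action is
\begin{equation}\label{eq:laplace}
\Tr f(D/\Lambda)=\int_0^\infty \Tr e^{-tD^2/\Lambda^2}\,dm(t).
\end{equation}

\begin{example}\label{ex:cutoff}
The functions $e^{-x^2}$ and $(1+x^2)^{-s}$, $s>n/2$, are positive cut-off functions. So is
$$
h(x)=\frac{x}{1+e^x}+\log(1+e^{-x}),
$$
whose spectral action is the entropy of the second-quantized fermions \cite{CCS}. Indeed, $h$ decays exponentially and
$$
-\frac{d}{dy}h(\sqrt y)=\frac18\prod_{k\geq0}\Big(1+\frac{y}{\pi^2(2k+1)^2}\Big)^{-2}
$$
is completely monotone. The measures $dm=e^{-at}(1-e^{-bt})^k\,dt/t$, with $a,b>0$ and an integer $k>n/2$, give Pauli--Villars regularizations of $-\log\det(D^2+a)$.
\end{example}

\subsection{Trace inequalities}
Let $K$ be a self-adjoint operator, bounded below, with $e^{-tK}$ of trace class. We write $\Delta_k$ for the simplex of all $\sigma=(\sigma_0,\dots,\sigma_k)$ with $\sigma_j\geq0$ and $\sum\sigma_j=1$. The Schatten norm of $e^{-\sigma_jtK}$ with exponent $1/\sigma_j$ is $(\Tr e^{-tK})^{\sigma_j}$. For bounded operators $T_j$, H\"older's inequality therefore gives
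\begin{equation}\label{eq:holder}
\big|\Tr\big(T_0e^{-\sigma_0tK}\,T_1e^{-\sigma_1tK}\cdots T_ke^{-\sigma_ktK}\big)\big|\leq\|T_0\|\cdots\|T_k\|\,\Tr e^{-tK}.
\end{equation}
We also use the Golden--Thompson inequality $\Tr e^{-t(K+U)}\leq\Tr(e^{-tU}e^{-tK})$ for bounded self-adjoint $U$. Both can be found in \cite{Sim}. The following result is much deeper. It was conjectured by Bessis, Moussa and Villani.

\begin{thm}[Stahl \cite{Sta}]\label{thm:stahl}
For hermitian matrices $X$ and $Y$ there is a compactly supported positive measure $\mu$ on $\R$ such that $\Tr e^{X+pY}=\int e^{px}\,d\mu(x)$ for all real $p$.
\end{thm}

It is usually stated for semidefinite $Y$. The general case follows by adding a multiple of the identity to $Y$.

\section{The spectral action and the index of a family}
\label{sect:family}
In this section $T=\R^n/\cL$ is an arbitrary flat torus, and $D$ is a twisted Dirac operator of rank $r$ on $M$.

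\begin{dfn}
A smooth map $\phi:M\to T$ is called \emph{short} if the one-forms $\alpha_j=\phi^*dx_j$ satisfy $|\alpha_j|\leq1$ for $j=1,\dots,n$.
\end{dfn}

Every smooth distance non-increasing map is short. We fix a short map of degree $d>0$; the sign of the degree is only a matter of orientation. Put
$$
c_j=c(\alpha_j),\qquad D_p=D+\sum_jp_jc_j,\qquad \Theta_p(t)=\Tr e^{-tD_p^2}\qquad(p\in\R^n).
$$
Let $\cL^*$ be the lattice of all $\ell\in\R^n$ with $\ell\cdot\cL\subset2\pi\Z$. For $\ell\in\cL^*$ the unitary $u_\ell=e^{i\ell\cdot\phi}$ satisfies
\begin{equation}\label{eq:periodic}
D_{p+\ell}=u_\ell^*D_pu_\ell .
\end{equation}
So $\Theta_p(t)$ is a function on $\R^n/\cL^*$, and we denote its mean value by $\ol\Theta(t)$. By Floquet theory, this is the heat trace per unit cell of the lift of $D$ to the $\cL$-covering of $M$. For the untwisted Dirac operator of $T$ it equals
$$
w(t)=\frac{2^{[n/2]}\vol(T)}{(4\pi t)^{n/2}}.
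$$

\subsection{The Chern character}
Assume that $n$ is even. Let $\kappa$ be the complex number of modulus one such that $\kappa\gamma\, c(\theta_1)\cdots c(\theta_n)=1$ for every oriented orthonormal coframe $(\theta_j)$. For a permutation $\pi$ of $\{1,\dots,n\}$ and $\sigma\in\Delta_n$ we define
$$
J_p(\pi,\sigma)=\sgn(\pi)\,\Tr\Big(\kappa\gamma\, e^{-\sigma_0tD_p^2}\,c_{\pi(1)}\,e^{-\sigma_1tD_p^2}\cdots c_{\pi(n)}\,e^{-\sigma_ntD_p^2}\Big).
$$
This is continuous in $(p,\sigma)$, up to the boundary of the simplex, because one of the $\sigma_j$ is at least $1/(n+1)$. Let $\Omega_p(t)$ be the mean value of $J_p(\pi,\sigma)$ over $\pi$ and $\sigma$, for the uniform probability measures.

\begin{prp}\label{prp:chern}
For every $t>0$, the mean value of $\Omega_p(t)$ over $\R^n/\cL^*$ is $d\,r\,w(t)$.
\end{prp}
\begin{proof}
Consider the superconnection $\bA_t=\sqrt t\,D_p+\sum_j dp_j\,\partial/\partial p_j$ on the trivial bundle over $\R^n$ with fiber $L^2(M,S\otimes W)$. Its curvature is $\bA_t^2=tD_p^2+\sqrt t\sum_jdp_j\,c_j$. By Duhamel's formula, the component of degree $n$ of $\Str e^{-\bA_t^2}$ is
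$$
t^{n/2}\,\Omega_p(t)\,dp_1\wedge\dots\wedge dp_n,
$$
up to a non-zero constant depending only on $n$. We use the transgression formula (\cite{Qui}; see \cite[Chapter 9]{BGV} for families of Dirac operators)
$$
\frac{\partial}{\partial t}\Str e^{-\bA_t^2}=-\,\mathrm{d}\Str\Big(\frac{\partial\bA_t}{\partial t}\,e^{-\bA_t^2}\Big).
$$
Both supertraces are $\cL^*$-periodic, because the unitaries in \eqref{eq:periodic} do not depend on $p$. By Stokes' theorem, the mean value of $t^{n/2}\Omega_p(t)$ is independent of $t$.

We compute it by letting $t\to0$. The principal symbol of $D_p^2$ is scalar, so $[D_p^2,c_j]$ is of first order. Duhamel's formula then gives $\|[c_j,e^{-\tau D_p^2}]\|\leq C\sqrt\tau$ for $\tau\leq1$. Writing the heat operator as the square of $e^{-\sigma_ktD_p^2/2}$, we find that the Schatten norm of $[c_j,e^{-\sigma_ktD_p^2}]$ with exponent $1/\sigma_k$ is at most $C\sqrt t\,\Theta_p(t/2)^{\sigma_k}$. By H\"older's inequality, all the $c_j$ in $J_p$ can thus be moved to the left at the cost of an error $O(t^{(1-n)/2})$, uniformly in $\sigma$ and locally uniformly in $p$. The antisymmetrized product of $c_1,\dots,c_n$, multiplied by $\kappa\gamma$, is the scalar function $\alpha_1\wedge\dots\wedge\alpha_n/\mathrm{dvol}_M$. The leading term of the heat expansion now gives
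$$
\lim_{t\to0}\,(4\pi t)^{n/2}\,\Omega_p(t)=r\,2^{n/2}\int_M\alpha_1\wedge\dots\wedge\alpha_n=r\,2^{n/2}\,d\vol(T).\qedhere
$$
\end{proof}

\subsection{The averaged inequality}
We return to arbitrary $n$.

\begin{dfn}
We say that $D$ is \emph{flat} if $\phi$ is a local isometry and $D=\sum_jc_j\Pi_j$, where the $i\Pi_j$ are the covariant derivatives along the lifted coordinate vector fields for a flat unitary connection on $S\otimes W$, and all $c_k$ are parallel.
\end{dfn}

\begin{thm}\label{thm:average}
Let $\phi:M\to T$ be a short map of degree $d>0$, and let $D$ be a twisted Dirac operator of rank $r$ on $M$. Then
$$
\ol\Theta(t)\geq d\,r\,w(t)\qquad(t>0).
$$
Equality holds for one value of $t$ if and only if $D$ is flat.
\end{thm}
\begin{proof}
Let $n$ be even. Since $\|c_j\|\leq1$, Equation \eqref{eq:holder} gives $|J_p(\pi,\sigma)|\leq\Theta_p(t)$. The inequality follows from Proposition \ref{prp:chern}. If $D$ is flat, the $c_j$ commute with $D_p^2$ and $J_p(\pi,\sigma)=\Theta_p(t)$, so equality holds.

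Conversely, suppose that equality holds for some $t$. By continuity, $J_p(\pi,\sigma)=\Theta_p(t)$ for all $p$, $\pi$ and $\sigma$. Put $X=e^{-tD_p^2}$. Taking $\sigma_0=1$, we get $\Tr(C_\pi X)=\Tr X$ for the contraction $C_\pi=\sgn(\pi)\kappa\gamma\,c_{\pi(1)}\cdots c_{\pi(n)}$. As $X$ is positive and injective, $C_\pi=1$ for every $\pi$. It follows that the $c_j$ are anticommuting unitaries. Taking $\sigma_0=\sigma_1=\frac12$ and $\pi(1)=j$, we then get $\Tr(X^{1/2}c_jX^{1/2}c_j)=\Tr X$. This says that the Hilbert--Schmidt norm of $[c_j,X^{1/2}]$ vanishes. We have shown that
\begin{equation}\label{eq:relations}
c_jc_k+c_kc_j=2\delta_{jk},\qquad [D_p^2,c_j]=0\qquad\text{for all } j,k,p.
\end{equation}

For odd $n$ we apply the above to $D^\times$ and $\phi\times\mathrm{id}$, with $Y=\R/\Z$. Both $\ol\Theta(t)$ and $w(t)$ are multiplied by $2(4\pi t)^{-1/2}$. So the inequality holds, flatness implies equality, and equality implies \eqref{eq:relations}.

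It remains to deduce flatness from \eqref{eq:relations}, for any $n$. The first relation says that $\phi$ is a local isometry. The symmetric operators $\Pi_j=\frac12(Dc_j+c_jD)$ satisfy $[\Pi_j,h]=-i\langle dh,\alpha_j\rangle$, so they define a unitary connection. Since
$$
D_p^2=D^2+2\sum_kp_k\Pi_k+|p|^2,
$$
the second relation gives $[\Pi_k,c_j]=0$. It also gives $[D,\Pi_k]=\frac12[D^2,c_k]=0$. Hence $[\Pi_k,\Pi_j]=0$, and the connection is flat. Finally, $V'=D-\sum_jc_j\Pi_j$ is a bundle endomorphism that anticommutes with every $c_j$. If $n$ is odd, $V'$ anticommutes with the non-zero scalar $c_1\cdots c_n$. If $n$ is even, $V'$ commutes with $\gamma$ and is also odd. In both cases $V'=0$.
\end{proof}

\subsection{Topologically non-trivial fields}
In \cite{BvS} the quantity $\Tr(\gamma f(D/\Lambda))=f(0)\ind D$ is proposed as a topological spectral action. The proof above can be refined so that this quantity raises the lower bound.

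\begin{prp}\label{prp:sectors}
Let $n=2m$ and $k=\ind D$, and put $\ol\Theta_\pm=\frac12(\ol\Theta(t)\pm k)$. Let $\beta_m$ be the probability measure on $[0,1]$ with density proportional to $(s(1-s))^{m-1}$. Then
$$
2\int_0^1\ol\Theta_+^{\,s}\;\ol\Theta_-^{\,1-s}\,d\beta_m(s)\geq d\,r\,w(t).
$$
In particular, for $n=2$ and $k\neq0$,
\begin{equation}\label{eq:landau}
\ol\Theta(t)\geq|k|\coth\frac{|k|}{d\,r\,w(t)}.
\end{equation}
\end{prp}
\begin{proof}
By the McKean--Singer formula, the heat traces of $D_p^2$ on the two chiralities are $\Theta_\pm=\frac12(\Theta_p(t)\pm k)$. The $c_j$ exchange the chiralities, so H\"older's inequality gives
$$
|J_p(\pi,\sigma)|\leq\Theta_+^{1-s}\Theta_-^{s}+\Theta_+^{s}\Theta_-^{1-s},\qquad s=\sigma_1+\sigma_3+\dots+\sigma_{n-1}.
$$
The variable $s$ has density proportional to $s^{m-1}(1-s)^m$, and the symmetrization of this distribution under $s\mapsto1-s$ is $\beta_m$. We average over $p$, using Proposition \ref{prp:chern} and the concavity of $(a,b)\mapsto a^sb^{1-s}$. For $m=1$ the integral is $k/\log(\ol\Theta_+/\ol\Theta_-)$, and solving for $\ol\Theta(t)$ gives \eqref{eq:landau}.
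\end{proof}

\begin{rmk}
Let $M=T$ be a two-torus. Every hermitian bundle on $T$ of rank $r$ and degree $k\neq0$ has a connection with constant scalar curvature form, of strength $b=2\pi|k|/(r\vol T)$. The spectrum of $D_p^2$ then consists of $0$, with multiplicity $|k|$, and of the Landau levels $2bj$, $j\geq1$, with multiplicity $2|k|$. So equality holds in \eqref{eq:landau}. Thus, in each topological sector, the classical Yang--Mills minima minimize the averaged spectral action at every value of the cut-off.
\end{rmk}

\section{The vacuum on a torus}
\label{sect:torus}
We now pass from the mean value $\ol\Theta(t)$ to the heat trace of $D$ itself. The idea is that, along each coordinate direction, $p\mapsto\Theta_p(t)$ is a positive superposition of Gaussians, just as it is for the free operator.

\subsection{Superpositions of Gaussians}
\begin{lem}\label{lem:gauss}
Let $D$ be a twisted Dirac operator on $M$, let $a$ be a self-adjoint bundle endomorphism with $\|a\|\leq1$, and let $t>0$. There is a unique positive measure $\nu$ on $\R$ such that
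$$
\Tr e^{-t(D+pa)^2}=\int_\R e^{-t(p-y)^2}\,d\nu(y)\qquad(p\in\R).
$$
\end{lem}
\begin{proof}
Let $\mathcal E$ be the set of finite functions on $\R$ of the form $F(p)=\int e^{px}\,d\mu(x)$ with $\mu\geq0$. The measure $\mu$ is determined by $F$. If a sequence in $\mathcal E$ converges pointwise to a finite function, the limit lies in $\mathcal E$. Indeed, the measures then have uniformly bounded exponential moments of every order, and we can pass to a weakly convergent subsequence. It suffices to show that
$$
F(p)=e^{tp^2}\Tr e^{-t(D+pa)^2}
$$
belongs to $\mathcal E$, for then we substitute $x=2ty$ and put $d\nu=e^{ty^2}d\mu$.

Let $P$ be the spectral projection of $D$ for $[-\lambda,\lambda]$. On the range of $P$, the quadratic form $\|(D+pa)\xi\|^2-p^2\|\xi\|^2$ is given by a matrix
$$
H(p)=A_0+pA_1-p^2A_2^2,\qquad A_2=\big(P(1-a^2)P\big)^{1/2},
$$
with $A_0,A_1$ hermitian. The union of these ranges is a core for $D+pa$. By the min-max principle and monotone convergence, $\Tr e^{-tH(p)}\to F(p)$ as $\lambda\to\infty$. So it is enough to treat $\Tr e^{-tH(p)}$.

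To remove the quadratic term, consider
$$
H_s(p)=\begin{pmatrix}A_0+pA_1&spA_2\\ spA_2&s^2\end{pmatrix}.
$$
This is an affine function of $p$, so $\Tr e^{-tH_s(p)}$ belongs to $\mathcal E$ by Theorem \ref{thm:stahl}. For fixed $p$, the matrices $H_s(p)$ are bounded below uniformly in $s$, because $2|sp\langle A_2\xi,\eta\rangle|\leq p^2\|\xi\|^2+s^2\|\eta\|^2$. The Schur complement formula shows that
$$
(H_s(p)-i)^{-1}\to(H(p)-i)^{-1}\oplus0\qquad(s\to\infty).
$$
Hence $\Tr e^{-tH_s(p)}\to\Tr e^{-tH(p)}$, which completes the proof.
\end{proof}

For $L>0$ we introduce the theta function
$$
\theta_L(y)=\sum_{k\in\Z}e^{-t(y+2\pi k/L)^2}=\frac{L}{\sqrt{4\pi t}}\prod_{j\geq1}(1-q^{2j})\big(1+2q^{2j-1}\cos Ly+q^{4j-2}\big),\qquad q=e^{-L^2/4t}.
$$
The second expression is Jacobi's triple product. It shows that $\theta_L$ attains its minimum exactly at the odd multiples of $\pi/L$. We denote this minimum by
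$$
\vartheta_L(t)=\sum_{k\in\Z}e^{-t\pi^2(2k+1)^2/L^2}.
$$

\begin{lem}\label{lem:harnack}
Suppose that the function $\Theta(p)=\Tr e^{-t(D+pa)^2}$ of Lemma \ref{lem:gauss} has period $2\pi/L$, and let $\langle\Theta\rangle$ be its mean value. Then
$$
\Theta(p)\geq\frac{\sqrt{4\pi t}}{L}\,\vartheta_L(t)\,\langle\Theta\rangle\qquad(p\in\R).
$$
\end{lem}
\begin{proof}
By uniqueness, $\nu$ is invariant under translation by $2\pi/L$. With $I=[0,2\pi/L)$ we obtain
$$
\Theta(p)=\int_I\theta_L(p-y)\,d\nu(y)\geq\nu(I)\,\vartheta_L(t).
$$
Averaging the first equality over $p$ gives $\langle\Theta\rangle=\nu(I)L/\sqrt{4\pi t}$.
\end{proof}

\subsection{The minimum of the spectral action}
Let $T=\prod_j\R/L_j\Z$ be a rectangular torus. Let $D_0$ be its Dirac operator for the spin structure that is antiperiodic in every direction, so that
$$
\Tr e^{-tD_0^2}=2^{[n/2]}\prod_{j=1}^n\vartheta_{L_j}(t).
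$$
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected Riemannian spin manifold with a short map $\phi:M\to T$ of degree $d>0$. Then every twisted Dirac operator $D$ of rank $r$ on $M$ satisfies
$$
\Tr e^{-tD^2}\geq d\,r\,\Tr e^{-tD_0^2}\qquad(t>0).
$$
Equality holds for one value of $t$ if and only if $\phi$ is an isometry and a unitary bundle isomorphism covering $\phi$ carries $D$ to the direct sum of $r$ copies of $D_0$.
\end{thm}
\begin{proof}
By \eqref{eq:periodic}, $\Theta_p(t)$ has period $2\pi/L_j$ in the variable $p_j$. We apply Lemma \ref{lem:harnack} with $a=c_j$, successively for $j=1,\dots,n$, and then Theorem \ref{thm:average}. This gives
$$
\Tr e^{-tD^2}\ \geq\ \ol\Theta(t)\prod_j\frac{\sqrt{4\pi t}}{L_j}\vartheta_{L_j}(t)\ \geq\ d\,r\,2^{[n/2]}\prod_j\vartheta_{L_j}(t).
$$

Suppose that equality holds. Then $D$ is flat by Theorem \ref{thm:average}, and $D_p^2=\sum_j(\Pi_j+p_j)^2$. The joint spectrum of the commuting operators $\Pi_j$, counted with multiplicity, is invariant under $\cL^*$, as one sees by conjugating with $u_\ell$. It is therefore a union of cosets $\xi+\cL^*$. Each coset contributes $\vol(T)(4\pi t)^{-n/2}$ to $\ol\Theta(t)$, so there are $d\,r\,2^{[n/2]}$ of them. Each contributes $\prod_j\theta_{L_j}(\xi_j)$ to $\Tr e^{-tD^2}$. Equality thus forces every $\xi_j$ to be an odd multiple of $\pi/L_j$. In other words,
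$$
e^{iL_j\Pi_j}=-1\qquad(j=1,\dots,n).
$$
The operator on the left is parallel transport along the flow of the $j$th lifted coordinate field for time $L_j$. So these flows return every point of $M$ to itself. The covering $\phi$ has trivial monodromy, and is an isometry because $M$ is connected. The flat connection has holonomy $-1$ along each generator. In a parallel frame the $c_j$ are constant matrices, and $D$ is a sum of $r$ copies of $D_0$. The converse is clear.
\end{proof}

\begin{rmk}
The limit $t\to0$ of Theorem \ref{thm:main} is the volume inequality $\vol(M)\geq d\vol(T)$. The limit $t\to\infty$ shows that $D^2$ has an eigenvalue not exceeding $\pi^2\sum_jL_j^{-2}$.
\end{rmk}

Let us spell out what this means for the spectral triples of Example \ref{ex:YM}.

\begin{cor}\label{cor:YM}
Let $g_0$ be the flat metric on $T$, and fix the antiperiodic spin structure. Let $g\geq g_0$ be a Riemannian metric, and let $D_A$ be the Dirac operator of $g$ coupled to any connection on any principal $PSU(N)$-bundle over $T$. For every positive cut-off function $f$ and every $\Lambda>0$,
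$$
\Tr f(D_A/\Lambda)\geq N^2\,\Tr f(D_0/\Lambda).
$$
Equality holds if and only if $g=g_0$, the bundle is trivial and the connection is gauge equivalent to the product connection.
\end{cor}
\begin{proof}
The identity map $(T,g)\to(T,g_0)$ is short, so we can combine Theorem \ref{thm:main} with \eqref{eq:laplace}. In the case of equality, $g=g_0$, and the connection defined by the $\Pi_j$ is the tensor product connection on $S\otimes B$. Hence $B$ is flat with trivial holonomy. The same holds for the principal bundle, since $PSU(N)$ acts faithfully on $M_N(\C)$.
\end{proof}

By Example \ref{ex:cutoff}, a non-trivial gauge field thus strictly increases the entropy of the fermions, and strictly decreases their regularized determinant. We also obtain a statement in infinite volume, which includes fields with non-zero instanton number.

\begin{cor}\label{cor:euclid}
Let $D$ be a twisted Dirac operator of rank $r$ on Euclidean $\R^n$. Suppose that outside a compact set it is gauge equivalent to $r$ copies of the free operator. Then, with $k_t(x)=\tr e^{-tD^2}(x,x)$,
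$$
\int_{\R^n}\Big(k_t(x)-\frac{r\,2^{[n/2]}}{(4\pi t)^{n/2}}\Big)\,dx\geq0\qquad(t>0).
$$
\end{cor}
\begin{proof}
For large $L$ we transplant the field to the antiperiodic torus with all sides equal to $L$. By Theorem \ref{thm:main}, the difference between the heat kernel on the diagonal and its free counterpart has non-negative integral. The geometry is bounded uniformly in $L$, so the finite propagation estimates of \cite{CGT} apply. They show that this difference has a Gaussian bound in the distance to the compact set, uniformly in $L$, and that it converges pointwise to the integrand above. Now let $L\to\infty$.
\end{proof}

\section{Harmonic potentials and arbitrary manifolds}
\label{sect:general}
The same mechanism works without a torus if the index is localized by a potential. Let $n$ be even. Let $e_0,e_1,\dots,e_n$ be anticommuting self-adjoint unitaries acting irreducibly on a space $\Sigma$ of dimension $2^{n/2}$. For a smooth map $\psi=(\psi_0,\dots,\psi_n):M\to\R^{n+1}$ we set
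$$
Q(\psi)=D\otimes1+\sum_{j=0}^n\gamma\psi_j\otimes e_j .
$$
For $\psi$ linear on $\R^n$ and a trivial gauge field, this is the supersymmetric oscillator of \cite{Wit}, studied as a spectral triple in \cite{Wul}. Since $D$ anticommutes with $\gamma$,
\begin{equation}\label{eq:square}
Q(\psi)^2=K\otimes1+\sum_{j=0}^n i\gamma\,c(d\psi_j)\otimes e_j,\qquad K=D^2+|\psi|^2.
\end{equation}
We also allow $M=\R^n$, provided that $d\psi$ is bounded. In that case $Q(\psi)$ is essentially self-adjoint on compactly supported sections \cite{Che}, and $K$ is defined by its quadratic form on these sections.

\begin{lem}\label{lem:dyson}
Suppose that $|d\psi_j|\leq s_j$ for all $j$, and that $e^{-tK}$ is of trace class. Then
$$
\Big|\Tr\big((\gamma\otimes e_0)\,e^{-tQ(\psi)^2}\big)\Big|\leq2^{n/2}\cosh(ts_0)\prod_{j=1}^n\sinh(ts_j)\;\Tr e^{-tK}.
$$
\end{lem}
\begin{proof}
We expand in the bounded terms of \eqref{eq:square}. By \eqref{eq:holder}, the Dyson series converges in trace norm. Consider a term of order $m$ in which $e_j$ occurs $m_j$ times. Its trace is the product of a trace over $L^2(M,S\otimes W)$ and a trace over $\Sigma$.

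The first factor vanishes unless $m$ is even, because $K$ is even and $c(d\psi_j)$ is odd. The second factor vanishes unless $m_0+1,m_1,\dots,m_n$ all have the same parity, in which case its modulus is $2^{n/2}$. Together these conditions require that $m_0$ is even and $m_1,\dots,m_n$ are odd.

There are $m!/\prod m_j!$ terms with given multiplicities, and each is integrated over a simplex of volume $1/m!$. By \eqref{eq:holder}, their sum is bounded by
$$
2^{n/2}\prod_j\frac{(ts_j)^{m_j}}{m_j!}\;\Tr e^{-tK}.
$$
Summing over the allowed multiplicities proves the claim.
\end{proof}

\subsection{The paramagnetic inequality}
Although the conjecture of \cite{HSS} fails for general scalar potentials, it is true for harmonic ones. No condition on the gauge field at infinity is needed.

\begin{thm}\label{thm:trap}
Let $D$ be a twisted Dirac operator of rank $r$ on Euclidean $\R^n$, and let $\omega_1,\dots,\omega_n>0$. Then
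$$
\Tr\exp\Big(-t\Big(D^2+\sum_j\omega_j^2x_j^2\Big)\Big)\geq r\,2^{[n/2]}\prod_{j=1}^n\frac1{2\sinh\omega_jt}\qquad(t>0).
$$
The right-hand side is the value of the left-hand side for the free operator.
\end{thm}
\begin{proof}
By Remark \ref{rmk:odd} with $Y=\R$, we may assume that $n$ is even. We may also assume that the trace is finite. Take $\psi_0=0$ and $\psi_j=\omega_jx_j$. Then $Q=Q(\psi)$ is odd for the grading $\gamma\otimes e_0$. By the McKean--Singer formula and Lemma \ref{lem:dyson}, it suffices to show that $\ind Q=\pm r$.

For the free operator, the $n$ operators $i\gamma c(dx_j)\otimes e_j$ are commuting involutions with product $\pm\gamma\otimes e_0$. The kernel of $Q$ is the product of the Gaussian ground state with their joint eigenspace for the eigenvalue $-1$. It has dimension $r$ and lies in a single degree.

In general, we trivialize $W$ and multiply the gauge potential and $V$ by a cut-off function that is equal to $1$ on the ball of radius $R\in\mathbb N$. The resulting operators $Q_R$ are bounded odd perturbations of the free one, so they have index $\pm r$. Their resolvents at $\pm i$ converge strongly to those of $Q$. By \eqref{eq:square},
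$$
\big\||\psi|\xi\big\|^2\leq\|Q_R\xi\|^2+\sum_j\omega_j\|\xi\|^2 .
$$
Together with interior elliptic estimates, this shows that all these resolvents map the unit ball into one compact set. A sequence with this property that converges strongly, together with its adjoints, converges in norm. Hence $\ind Q=\ind Q_R$ for large $R$.
\end{proof}

\subsection{A uniform Weyl law}
Let $M$ again be closed, and write $\varepsilon_0=(1,0,\dots,0)\in\R^{n+1}$. We localize the index by means of spectral flow. For bounded perturbations of a fixed elliptic operator, the spectral flow between two invertible operators does not depend on the path.

\begin{lem}\label{lem:flow}
Let $n$ be even. Let $\psi$ be a map of degree $\pm1$ from $M$ to the sphere of radius $R$ in $\R^{n+1}$, with $|d\psi_j|\leq s$ and $(n+1)s<R^2$. Then the path $Q_m=Q(\psi+m\varepsilon_0)$, $0\leq m\leq2R$, has invertible endpoints and spectral flow $\pm r$.
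\end{lem}
\begin{proof}
By \eqref{eq:square}, $Q(\psi')$ is invertible whenever $|\psi'|\geq R$ and $|d\psi_j'|\leq s$. This applies to $Q_0$ and $Q_{2R}$, and to the whole segment from $Q_{2R}$ to $Q(R\varepsilon_0)$.

Write $D$ for $D\otimes1$ and $\gamma$ for $\gamma\otimes1$. Let $F=R^{-1}\sum_j\psi_je_j$ and $D'=\frac12(D+FDF)$. Then $D'$ commutes with $F$ and anticommutes with $\gamma$, and $\|D-D'\|\leq(n+1)s/2R<R$. We join $D+R\gamma$ to $Q_0$ by three segments:
$$
D+R\gamma\ \longrightarrow\ D'+R\gamma\ \longrightarrow\ D'+R\gamma F\ \longrightarrow\ D+R\gamma F=Q_0 .
$$
The first segment consists of invertible operators. So does the third, because $(D'+R\gamma F)^2\geq R^2$. On the second segment, eigenvalues cross zero only on the kernel of $D'$ in the bundle where $F=-1$. The total spectral flow is therefore minus the index of $D$ twisted by the negative eigenbundle of $F$.

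The same argument applies to the constant map $R\varepsilon_0$, for which the eigenbundle is trivial of the same rank. For $\psi$, it is the pull-back of the Bott bundle on the sphere, whose Chern character is its rank plus a generator of the top cohomology. By the Atiyah--Singer theorem, the two indices differ by $\pm r$.
\end{proof}

\begin{thm}\label{thm:weyl}
For every closed Riemannian spin manifold $M$ there is a constant $C$, depending only on $M$, such that all twisted Dirac operators $D$, of all ranks $r$, satisfy
$$
\Tr e^{-tD^2}\geq\frac{r\,2^{[n/2]}\vol(M)}{(4\pi t)^{n/2}}\,\big(1-Ct^{1/3}\big)\qquad(t>0).
$$
\end{thm}
\begin{proof}
We may assume that $t$ is small. We may also assume that $n$ is even, by Remark \ref{rmk:odd} with an antiperiodic circle of length one, since $\vartheta_1(t)\leq(4\pi t)^{-1/2}$. All constants below depend only on $M$. Put
$$
\rho=t^{1/6},\qquad R=t^{-2/3},\qquad \Theta=\Tr e^{-tD^2},\qquad k(x)=\tr e^{-tD^2}(x,x).
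$$

Choose a smooth function $\chi$ on $[0,\infty)$ with $0\leq\chi'\leq1$, such that $\chi(\tau)=\tau$ for $\tau\leq1$ and $\chi(\tau)=\pi$ for $\tau\geq4$. Given $y\in M$, we identify $T_yM$ with $\R^n$ and define
$$
\psi\big(\exp_y(\rho z)\big)=R\Big(-\cos\chi(|z|),\ \frac{z}{|z|}\sin\chi(|z|)\Big)\qquad(|z|\leq4),
$$
with $\psi=R\varepsilon_0$ elsewhere. This map has degree $\pm1$, and $|d\psi_j|\leq s:=(1+C\rho^2)R/\rho$. Note that $ts=O(t^{1/6})$ and $tR^2=t^{-1/3}$. In particular, Lemma \ref{lem:flow} applies.

We use Getzler's formula \cite{Get} for the spectral flow,
$$
\SF=\sqrt{\frac t\pi}\int_0^{2R}\Tr\Big(\frac{dQ_m}{dm}\,e^{-tQ_m^2}\Big)\,dm+\frac{\eta(Q_{2R})-\eta(Q_0)}2,\qquad\eta(Q)=\Tr\big(\sgn(Q)\erfc(\sqrt t\,|Q|)\big).
$$
At both endpoints, $Q_m^2\geq D^2\otimes1+R^2-(n+1)s$. Since $\erfc x\leq e^{-x^2}$ for $x\geq0$, the endpoint terms are at most $Ce^{-tR^2}\Theta$. In the integral, $dQ_m/dm=\gamma\otimes e_0$. Lemma \ref{lem:dyson} and the Golden--Thompson inequality therefore give
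$$
r\leq2^{n/2}\cosh(ts)\sinh^n(ts)\int_M G(x)k(x)\,dx+Ce^{-tR^2}\Theta,\qquad G(x)=\sqrt{\frac t\pi}\int_0^{2R}e^{-t|\psi(x)+m\varepsilon_0|^2}\,dm .
$$

Let $\delta$ be the distance from $x$ to $y$. If $\delta\leq\rho$, then $G(x)\leq e^{-tR^2\sin^2(\delta/\rho)}$. If $\delta\geq\rho$, then $|\psi(x)+m\varepsilon_0|\geq R\sin1$ for all $m\geq0$, so that $G(x)\leq Ce^{-tR^2/2}$. We insert these bounds and integrate over $y\in M$. For each $x$, Laplace's method in normal coordinates gives
$$
\int_{\delta\leq\rho}e^{-tR^2\sin^2(\delta/\rho)}\,dy=\rho^n\Big(\frac{\pi}{tR^2}\Big)^{n/2}\big(1+O(t^{1/3})\big).
$$
Moreover, $\cosh(ts)\sinh^n(ts)=(tR/\rho)^n(1+O(t^{1/3}))$, and $e^{-tR^2/2}$ is smaller than every power of $t$. We conclude that
$$
r\vol(M)\leq(2\pi t)^{n/2}\big(1+Ct^{1/3}\big)\,\Theta,
$$
which is the desired inequality.
\end{proof}

\begin{cor}
Let $f$ be a positive cut-off function, with measure $m$. Then
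$$
\lim_{\Lambda\to\infty}\ \inf_D\ \frac{\Tr f(D/\Lambda)}{r\,\Lambda^n}=\frac{2^{[n/2]}\vol(M)}{(4\pi)^{n/2}}\int_0^\infty t^{-n/2}\,dm(t),
$$
where the infimum runs over all twisted Dirac operators $D$ on $M$, and $r$ is the rank of $D$.
\end{cor}
\begin{proof}
The lower bound follows from Theorem \ref{thm:weyl}, Equation \eqref{eq:laplace} and Fatou's lemma. The upper bound is Weyl's law for the untwisted Dirac operator.
\end{proof}

\section{Conclusions and outlook}
On a rectangular torus with antiperiodic spin structure, the spectral action with a positive cut-off function has a unique vacuum at every scale. It is the flat metric with the trivial gauge field, where the competitors are all larger metrics and all connections on all bundles. On an arbitrary closed spin manifold, no gauge field can lower the action by a fixed fraction of its cosmological term as $\Lambda\to\infty$. In each case the reason is an index, which H\"older's inequality turns into a lower bound for the heat trace.

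For tori that are not rectangular, our sharp result is the averaged one of Theorem \ref{thm:average}. We do not know whether \eqref{eq:intro} holds on the round sphere. It would also be interesting to allow all cut-off functions that are convex in $D^2$.

The most natural remaining question concerns instantons. In four dimensions, the integral in Corollary \ref{cor:euclid} for a pure gauge field tends to the Yang--Mills action as $t\to0$. In this normalization the classical topological bound for that action is $\frac23|k|$, where $k$ is the second Chern number of the bundle, up to sign. This suggests that
$$
\int_{\R^4}\Big(k_t(x)-\frac{4r}{(4\pi t)^2}\Big)\,dx\geq\frac23\,|k|
$$
for all $t>0$. Proposition \ref{prp:sectors} gives the sharp topological bound in two dimensions, but it is too weak to give this one, which we leave open.

\end{document}
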